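\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\underline r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle#1\rangle}

\title{Regularity for integral Menger curvature\\ in the degenerate and scale-invariant cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary points of the generalized integral Menger curvature $\mathrm{intM}^{(p,q)}$ for all $q>1$ and $\frac23q+1\le p<q+\frac23$. Regularity beyond the energy space was known for $q=2$, $p>\frac73$. We show that stationary curves have square integrable curvature in the whole range.

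They are real analytic at the scale-invariant endpoint $(p,q)=(\frac73,2)$, and for every even $q\ge4$ if $p\le\frac56q+\frac13$. For the classical energies $\mathscr M_p$, $p\ge3$, the curvature is H\"older continuous outside a closed null set, and smooth there if $p$ is even.
\end{abstract}

\tableofcontents

\section*{Introduction}

\emph{Tie a knot in a loop of wire, and charge each triple of its points according to the curvature of the circle through them. Finite total cost keeps the wire from crossing itself, but does not make it twice differentiable. Does equilibrium?}

The cost in question is the integral Menger curvature $\mathscr M_p$ of Gonzalez and Maddocks~\cite{GM}, the triple integral of the circumradius to the power $-p$. For $p>3$, Strzelecki, Szuma\'nska and von der Mosel~\cite{SSM} showed that finite energy gives $C^{1,1-3/p}$-regularity, and Blatt~\cite{B13} identified the energy space as $W^{2-2/p,p}$. Hermes~\cite{Her} computed the first variation. Dohmen and Scholtes~\cite{DS} recently proved that circles are the absolute minimizers.

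Because the Euler--Lagrange equation of $\mathscr M_p$ is degenerate, Blatt and Reiter~\cite{BR} introduced the energies $E=\mathrm{intM}^{(p,q)}$ of curves $\gamma:\T=\R/\mathbb Z\to\R^n$,
\begin{gather*}
 E(\gamma)=\iiint_{\T^3}K(\gamma(u_1),\gamma(u_2),\gamma(u_3))\prod_{i=1}^3|\gamma'(u_i)|\dd u_i,\\
 K(x,y,z)=\frac{|(y-x)\wedge(z-x)|^q}{(|x-y|\,|y-z|\,|z-x|)^p}.
\end{gather*}
Then $\mathscr M_p=2^p\,\mathrm{intM}^{(p,p)}$. Throughout we assume
\begin{equation}\label{range}
 q>1,\qquad \tfrac23q+1\le p<q+\tfrac23 .
\end{equation}
For smaller $p$ the energy is not self-repulsive, and for larger $p$ it is infinite on closed $C^1$-curves~\cite{BR}. We put
\[
 s=\frac{3p-2}{q}-2,\qquad d=p-q,\qquad\text{so that}\quad 1\le sq<q,\quad 3d=sq-q+2 .
\]
The energy is scale-invariant precisely when $sq=1$.

We call $\gamma\in W^{1+s,q}(\T,\R^n)$ \emph{stationary} if it is injective, parametrized by arc-length, and there is $\lambda\in\R$ with
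\[
 \delta E(\gamma,h)+\lambda\int_\T\gamma'\cdot h'=0\qquad\text{for all }h\in C^\infty(\T,\R^n).
\]
For $sq>1$ every tame knot class contains a minimizer of length one, and it is stationary~\cite[Theorems 1--3]{BR}.

The main result of~\cite{BR} says that stationary curves are $C^\infty$ if $q=2$ and $\frac73<p<\frac83$. Steenebr\"ugge and Vorderobermeier~\cite{SV} proved analyticity in the same range. To our knowledge no gain of regularity was known for $q\ne2$ or for $sq=1$. Among other scale-invariant knot energies, critical points are known to be smooth for the M\"obius energy~\cite{BRS16}, and $C^{1,\alpha}$ for O'Hara and tangent-point energies~\cite{BRS19,BRSV}.

Our first result needs no restriction beyond~\eqref{range}.

\begin{theorem}[Square integrable curvature]\label{t1}
Let $m=\max(q,2)$. Every stationary curve belongs to
\[ W^{2,2}\cap B^{2+3(p-q)/m}_{m,m}. \]
In particular it is $C^{2,(3(p-q)-1)/m}$ if $p>q+\frac13$, which is always the case for $q<2$.
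\end{theorem}

Thus stationary curves of $\mathscr M_p$, $p\ge3$, lie in $W^{2,2}\cap C^{1,1-1/p}$.

\begin{theorem}[Analyticity]\label{t2}
Let $\gamma$ be stationary.
\begin{enumerate}
\item[(i)] If $q=2$ and $\frac73\le p<\frac83$, then $\gamma$ is real analytic.
\item[(ii)] If $q\ge4$ and $\frac23q+1\le p\le\frac56q+\frac13$, then $\gamma\in C^{\lceil q\rceil}$. If moreover $q$ is an even integer, then $\gamma$ is real analytic.
\end{enumerate}
\end{theorem}

The new case in (i) is the endpoint $p=\frac73$. Together, (i) and (ii) give analyticity for all scale-invariant energies with even $q$. The next theorem includes all classical energies $\mathscr M_p$, $p\ge3$.

\begin{theorem}[Partial regularity]\label{t3}
Let $\frac23q+1\le p\le q$ and let $\gamma$ be stationary. There is an open set $O\subset\T$ of full measure such that $\gamma\in C^{2,1/(4q)}_{\mathrm{loc}}(O)$. If $q$ is an even integer, then $\gamma\in C^\infty(O)$.
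\end{theorem}

We have not been able to decide whether $O=\T$ for $\mathscr M_p$. In that case the curvature solves a system of order zero with rough coefficients, for which we know no maximum principle. For $q>2$ and $q<p\le q+\frac13$ we prove only Theorem~\ref{t1}.

The proofs rest on the observation that the equation contains a strictly positive tension. It supplies a non-degenerate term of second order for every $q$, and this term is of leading order when $p\le q$. We combine it with several known ideas. The difference quotient iteration is modelled on work on the fractional $q$-Laplacian~\cite{BL,BDL}. In the scale-invariant case we use the conservation law for rotations, as for harmonic maps into spheres~\cite{Hel,DR,Sch} and in~\cite{BRS19,BRSV}, together with Tao's frequency envelopes~\cite{Tao}. Analyticity comes from a version of Angenent's parameter trick~\cite{Ang}, and partial regularity from a blow-up argument in the manner of Evans~\cite{Ev}.

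From now on $\gamma$ is stationary, $T=\gamma'$ and $\kappa=T'$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\gamma,n,p,q$. We write $\|\cdot\|_l$ for the norm of $L^l(\T)$, and
\[
 f^\tau=f(\cdot+\tau),\qquad \Delta f=f^\tau-f,\qquad \varpi_l(f;r)=\sup_{|\tau|\le r}\|f^\tau-f\|_l,
\]
with $\varpi_l(r)=\varpi_l(T;r)$. The dyadic projections $P_k$, their partial sums $S_k$ and the function spaces are recalled in Appendix~\ref{app}. We put $T_k=P_kT$.

\section{The Euler--Lagrange equation}

Let $\Sigma=\{a,b>0:\ 2a+b\le1,\ a+2b\le1\}$. Up to order, almost every triple in $\T$ is uniquely of the form $(y-a,y,y+b)$ with $(a,b)\in\Sigma$, see~\cite[Lemma 1.1]{BR}. Put $r=a+b\le\frac23$, $\theta=a/r$, $\ur=\min(a,b)$ and
\[
 \mathrm d\nu=(ab)^{-d}r^{-p}\dd a\dd b=(\theta(1-\theta))^{-d}\dd\theta\;r^{-sq}\frac{\mathrm dr}r,\qquad \mathrm d\mu=\mathrm dy\dd\nu .
\]
The part $\Sigma_j$ of $\Sigma$ with $2^{-j-1}<r\le2^{-j}$ has measure $\nu(\Sigma_j)\simeq2^{jsq}$. Define
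\[
 Af(y)=\fint_{y-a}^yf,\qquad Bf(y)=\fint_y^{y+b}f,\qquad D=B-A .
\]
Then
\begin{equation}\label{hat}
 Df(y)=\frac r2\int_{-a}^bf'(y+t)H(t)\dd t,
\end{equation}
where $H$ is the hat-shaped probability density with peak at $0$. We abbreviate
\[
 \xi=AT,\qquad\zeta=DT,\qquad Z=(\xi,\zeta),\qquad\omega=\xi\wedge\zeta .
\]
Let $e_1,e_2,e_3$ be the means of $\frac12|T(t)-T(t')|^2$ over $I\times I$, $I\times J$, $J\times J$, where $I=(y-a,y)$ and $J=(y,y+b)$. Since $|T|=1$,
\begin{equation}\label{gram}
 |\xi|^2=1-e_1,\qquad \xi\cdot\zeta=e_1-e_2,\qquad|\zeta|^2=2e_2-e_1-e_3 .
\end{equation}
As $W^{s,q}\subset\mathrm{VMO}$, we have $e_1\to0$ uniformly as $a\to0$. With injectivity this shows that $\gamma$ is bi-Lipschitz.

In this notation $E(\gamma)=6\int L\dd\mu$, where
\[
 L=|\omega|^qG,\qquad G=\bigl(|\xi|\,|\xi+\zeta|\,|\xi+(1-\theta)\zeta|\bigr)^{-p}.
\]
The three vectors in $G$ are difference quotients of $\gamma$. So $G$ and its derivatives are bounded and Lipschitz on the range of $Z$, uniformly in $\theta$. With $\Phi(\omega)=|\omega|^{q-2}\omega$, the derivatives $X=\partial_\zeta L$ and $Y=\partial_\xi L$ are
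\begin{equation}\label{XY}
\begin{aligned}
 X\cdot v&=qG\,\Phi(\omega)\cdot(\xi\wedge v)+|\omega|^q\,\partial_\zeta G\cdot v,\\
 Y\cdot v&=qG\,\Phi(\omega)\cdot(v\wedge\zeta)+|\omega|^q\,\partial_\xi G\cdot v .
\end{aligned}
\end{equation}
Hence $|X|\lesssim|\zeta|^{q-1}$ and $|Y|\lesssim|\zeta|^q$. Also $\|\zeta\|_l\le\varpi_l(r)$ and $\int\varpi_q(r)^q\dd\nu<\infty$.

\begin{lemma}[Positive tension]
The integrable function
\begin{equation}\label{Lam}
 \Lambda(t)=\frac\lambda6+\int\bigl(L(t)+L(t+a)+L(t-b)\bigr)\dd\nu
\end{equation}
is bounded below by a positive constant. There is $v_0\in\R^n$ such that
\begin{equation}\label{EL}
 \int_\T\Lambda T\cdot\phi+\int(X\cdot D\phi+Y\cdot A\phi)\dd\mu=v_0\cdot\int_\T\phi
 \qquad\text{for all }\phi\in W^{s,q}\cap L^\infty .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $h$, the derivative of the integrand along $\gamma+\eps h$ is $O((|\zeta|+|Dh'|)^q)$. So we may differentiate under the integral. The three length elements produce~\eqref{Lam}, and we obtain~\eqref{EL} for $\phi=h'$. Constant $\phi$ define $v_0$, and general $\phi$ follow by mollification.

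Take $\phi=T$. Since $L$ is homogeneous of degree $2q-3p$, we get $\lambda=(sq-1)E(\gamma)\ge0$. As all chords have length at most one,
\[
 2\Lambda(t)\ge\iint_{\T^2}|(\gamma(u)-\gamma(t))\wedge(\gamma(v)-\gamma(t))|^q\dd u\dd v .
\]
The right side is continuous in $t$, and positive because $\gamma$ does not lie in a line.
\end{proof}

The energy controls only the part of $\zeta$ normal to $\xi$. The remaining part is of higher order.

\begin{lemma}[Tangential part]\label{tang}
For $l\ge1$ we have $\|\xi\cdot\zeta\|_l\lesssim\varpi_{2l}(r)^2\le\varpi_l(r)\varpi_\infty(r)$. If $T\in C^{0,\alpha}$, $0<\alpha\le1$, and $M_\tau=\min(\tau^\alpha,\tau\ur^{\alpha-1})$, then
\[
 \|\Delta Z\|_\infty\lesssim M_\tau,\qquad\|\Delta(\xi\cdot\zeta)\|_q\lesssim\varpi_q(r)M_\tau .
\]
\end{lemma}

\begin{proof}
The first claim and the bounds with $\tau^\alpha$ follow from~\eqref{gram}. Next, $(BT)'=(T^b-T)/b$ is $O(b^{\alpha-1})$. It is orthogonal to $T^b+T$, so
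\[
 \xi\cdot(BT)'=\bigl(\xi-\tfrac12(T^b+T)\bigr)\cdot(BT)'
\]
has $L^q$-norm $O(\varpi_q(r)b^{\alpha-1})$. The same applies to $(AT)'$. Hence $\|Z'\|_\infty\lesssim\ur^{\alpha-1}$ and $\|(\xi\cdot\zeta)'\|_q\lesssim\varpi_q(r)\ur^{\alpha-1}$.
\end{proof}

\section{The scale-invariant case}

For $sq>1$ the tangent is H\"older continuous by the Sobolev embedding. For $sq=1$ this has to come from the equation.

\begin{proposition}\label{crit}
If $sq=1$, then $T\in B^\sigma_{q,\infty}$ for some $\sigma>1/q$.
\end{proposition}

\begin{proof}
Fix $\iota>0$, small in terms of $q$, and put
\[ t_k=2^{k/q}\|T_k\|_q,\qquad c_j=\sup_k2^{-\iota|j-k|}t_k . \]
Then $(c_j)\in\ell^q$ and $c_j\le2^{\iota|j-k|}c_k$. For $l\in\{q,2q\}$, Bernstein's inequality and summation give
\begin{equation}\label{env}
 \|T_j\|_l+\|T-S_jT\|_l+2^{-j}\|(S_jT)'\|_l+\varpi_l(2^{-j})\lesssim2^{-j/l}c_j .
\end{equation}
Identify $u\wedge v$ with the antisymmetric matrix $w\mapsto(u\cdot w)v-(v\cdot w)u$. For $N<N'$ let
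\[
 \Omega=\sum_{k=N+1}^{N'}S_{k-1}T\wedge T_k .
\]
All constants below are independent of $N$ and $N'$. The $k$-th summand has frequencies $O(2^k)$ and is pointwise $O(|T_k|)$. Therefore
\begin{equation}\label{Om}
 \|\Omega\|_q\lesssim2^{-N/q},\qquad\varpi_l(\Omega;2^{-j})\lesssim2^{-J/l}c_J,\quad J=\max(j,N).
\end{equation}
We test~\eqref{EL} with $\phi=\Omega T$. The tension drops out, and the right side is $O(2^{-N/q})$. By rotation invariance of $L$ we have $X\cdot\Omega(y)\zeta+Y\cdot\Omega(y)\xi=0$. So, with $\tilde\Omega=\Omega-\Omega(y)$, the remaining integrand is
\[
 \mathcal J=X\cdot D(\tilde\Omega T)+Y\cdot A(\tilde\Omega T).
\]
For $j<N$, H\"older's inequality, \eqref{env} and~\eqref{Om} give
\[ \int_{\T\times\Sigma_j}|\mathcal J|\dd\mu\lesssim2^{(j-N)/q}c_j^{q-1}c_N . \]
The sum over these $j$ is $O(c_N^q)$.

Now let $j\ge N$ and $(a,b)\in\Sigma_j$. Treating $\xi=\xi(y)$ as a constant inside $D$, we have $D(\tilde\Omega T)=(D\Omega)\xi+D(\tilde\Omega(T-\xi))$. By~\eqref{XY},
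\[
 \bigl\|\mathcal J-qG\,\Phi(\omega)\cdot(\xi\wedge(D\Omega)\xi)\bigr\|_1
 \lesssim\varpi_q(r)^{q-1}\varpi_{2q}(r)\varpi_{2q}(\Omega;r)\lesssim2^{-j}c_j^{q+1}.
\]
Moreover,
\[
 D\Omega-\xi\wedge D(S_{N'}T-S_NT)=\sum_{k=N+1}^{N'}D\bigl((S_{k-1}T-\xi)\wedge T_k\bigr).
\]
We estimate both factors in $L^{2q}$ by~\eqref{env}. For $k\ge j$ the summand has $L^q$-norm $O(2^{-(j+k)/(2q)}c_jc_k)$. For $k<j$ we first apply~\eqref{hat} and get $O(2^{k-j}2^{-k/q}c_k^2)$. So the sum is $O(2^{-j/q}c_j^2)$ in $L^q$.

Since $\xi\wedge((\xi\wedge v)\xi)=|\xi|^2\,\xi\wedge v$, we conclude that $\mathcal J$ equals
\[
 qG|\xi|^2\,\Phi(\omega)\cdot\bigl(\omega-\xi\wedge DS_NT-\xi\wedge D(T-S_{N'}T)\bigr)
\]
up to an error with integral $O(c_j^{q+1})$ over $\T\times\Sigma_j$. The term with $S_NT$ contributes $O(2^{(N-j)(1-1/q)}c_j^{q-1}c_N)$, which sums to $O(c_N^q)$. The total contribution of the last term tends to zero as $N'\to\infty$. Thus
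\begin{equation}\label{hole}
 \int_{r\le2^{-N}}|\omega|^q\dd\mu\lesssim\sum_{j\ge N}c_j^{q+1}+c_N^q+2^{-N/q}.
\end{equation}
On the other hand $|\zeta|\lesssim|\omega|+|\xi\cdot\zeta|$. So Lemma~\ref{rev} and Lemma~\ref{tang} give, for $j=k+k_*$,
\[ t_k^q\lesssim\int_{\T\times\Sigma_j}|\omega|^q\dd\mu+c_j^{2q}. \]
By the definition of $c_j$, the tail $\Theta_N=\sum_{j\ge N}c_j^q$ satisfies $\Theta_N\lesssim\sum_{k\ge N}t_k^q+c_N^q$. As $c_j\to0$, the sums of higher powers of $c_j$ can be absorbed for large $N$. Then~\eqref{hole} yields
\[ \Theta_N\le C(\Theta_N-\Theta_{N+1})+C2^{-N/q}. \]
Hence $\Theta_N$ decays geometrically, and so does $t_k$.
\end{proof}

\section{Square integrable curvature}

Put $V=|\omega|^{q/2-1}\omega$ and $W=|\omega|+|\omega^\tau|$. We use the standard inequalities
\begin{equation}\label{V}
 \Delta\Phi(\omega)\cdot\Delta\omega\simeq W^{q-2}|\Delta\omega|^2\simeq|\Delta V|^2 .
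\end{equation}
For $\tau>0$ let
\[ \cI(\tau)=\|\Delta T\|_2^2+\int|\Delta V|^2\dd\mu . \]

\begin{lemma}[Difference estimate]\label{diff}
If $T\in C^{0,\alpha}$, $0<\alpha\le1$, and $0\le\ell\le2-2\alpha$, then
\[
 \cI(\tau)\lesssim\tau^{2\alpha+\ell}\int\varpi_q(r)^q\,\ur^{-\ell}\dd\nu .
\]
The integral is finite if $\ell=0$, and also if $\varpi_q(r)\lesssim r^\sigma$ and $\ell<\min(1-d,q(\sigma-s))$.
\end{lemma}

\begin{proof}
Test~\eqref{EL} with $2T-T^\tau-T^{-\tau}$. Because $|T|=1$, this gives
\begin{equation}\label{id}
 \frac12\int_\T(\Lambda+\Lambda^\tau)|\Delta T|^2+\int(\Delta X\cdot\Delta\zeta+\Delta Y\cdot\Delta\xi)\dd\mu=0 .
\end{equation}
Inserting~\eqref{XY} and expanding $\Delta\omega$, we find that the second integrand equals
\[
 q\,\Delta(G\Phi)\cdot\Delta\omega+q\bigl(G\Phi+(G\Phi)^\tau\bigr)\cdot(\Delta\xi\wedge\Delta\zeta)+\Delta(|\omega|^q\nabla G)\cdot\Delta Z .
\]
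By~\eqref{V} this is at least
\[
 cW^{q-2}|\Delta\omega|^2-CW^{q-1}|\Delta Z|\bigl(|\Delta\omega|+|\Delta\zeta|+W|\Delta Z|\bigr).
\]
Splitting $\Delta\zeta$ into its parts normal and parallel to $\xi$ gives
\begin{equation}\label{split}
 |\Delta\zeta|\lesssim|\Delta\omega|+|\Delta(\xi\cdot\zeta)|+|\Delta\xi|\,|\zeta^\tau| .
\end{equation}
After Young's inequality the lower bound becomes
\[
 c|\Delta V|^2-CW^{q-1}|\Delta Z|\bigl((|\zeta|+|\zeta^\tau|)|\Delta Z|+|\Delta(\xi\cdot\zeta)|\bigr).
\]
By Lemma~\ref{tang} the negative term has $L^1(\T)$-norm $O(\varpi_q(r)^qM_\tau^2)$, and $M_\tau^2\le\tau^{2\alpha+\ell}\ur^{-\ell}$. Now use $\Lambda\ge c$ in~\eqref{id}. The last assertion follows from the form of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\sigma$ be the supremum of all $\sigma'\le2$ with $T\in B^{\sigma'}_{q,\infty}$. Then $\sigma\ge s$, and $\sigma>1/q$ by Proposition~\ref{crit}. Put
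\[
 \bar\sigma=\min(\sigma,1),\qquad\alpha=\min(\sigma-\tfrac1q,1),\qquad\beta_*=2\alpha+\min\bigl(1-d,\,q(\bar\sigma-s)\bigr).
\]
For every $\eps>0$ we have $\varpi_q(r)\lesssim r^{\bar\sigma-\eps}$ and $\varpi_\infty(r)\lesssim r^{\alpha-\eps}$. So Lemma~\ref{diff} gives
\begin{equation}\label{beta}
 \cI(\tau)\lesssim\tau^\beta\qquad\text{whenever }\beta\le2\text{ and }\beta<\beta_* .
\end{equation}

\emph{From $\cI$ back to $T$.} Let $\tau=2^{-k-k_*}$ and $(a,b)\in\Sigma_{k+k_*}$. By Lemma~\ref{rev}, \eqref{split} and Lemma~\ref{tang},
\begin{equation}\label{back}
 \|T_k\|_l\lesssim\|\Delta\omega\|_l+\varpi_l(\tau)\varpi_\infty(\tau).
\end{equation}
By~\eqref{beta} we can choose $(a,b)$ with $\|\Delta V\|_2^2\lesssim\tau^{\beta+sq}$. From~\eqref{V},
\[
 \|\Delta\omega\|_q^q\lesssim\|\Delta V\|_2^2\quad(q\ge2),\qquad
 \|\Delta\omega\|_q\lesssim\|\Delta V\|_2\,\varpi_q(\tau)^{1-q/2}\quad(q<2).
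\]
If $\sigma<2$, then $\bar\sigma+\alpha>\sigma$, so the last term of~\eqref{back} with $l=q$ decays faster than $\tau^\sigma$. The maximality of $\sigma$ therefore forces
\begin{equation}\label{max}
 \min(\beta_*,2)\le q(\bar\sigma-s)+m(\sigma-\bar\sigma)\qquad\text{if }\sigma<2 .
\end{equation}

\emph{We claim that $\beta_*>2$.} Suppose not. Then $\alpha=\sigma-\frac1q<1$, and $\beta_*$ is at most the right side of~\eqref{max}. Put $g=1-\alpha$.

If the minimum in $\beta_*$ is $q(\bar\sigma-s)$, we get $2\alpha\le m(\sigma-\bar\sigma)$. For $q\le2$ this contradicts $\bar\sigma>1/q$. For $q>2$ it requires $\sigma>1$ and then reads $2-2g\le1-qg$, which is false.

So the minimum is $1-d$. For $q\le2$ the right side of~\eqref{max} is at most $2\alpha<\beta_*$, because $s\ge1/q$. For $q>2$ it equals $3-3d-qg$, so
\[ 3-d-2g\le\min(2,\,3-3d-qg). \]
This means $2g\ge1-d$ and $(q-2)g\le-2d$. Hence $d<0$ and $q-2\le|d|(6-q)$. But $3|d|=q-2-sq\le q-3$. So $q>3$ and $|d|(6-q)\le3|d|\le q-3$, a contradiction.

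\emph{Conclusion.} Now~\eqref{beta} holds with $\beta=2$. Denoting by a prime the derivative in $y$, we obtain
\begin{equation}\label{H1}
 \kappa\in L^2(\T),\qquad V'\in L^2(\mu).
\end{equation}
Moreover~\eqref{max} gives $\sigma\ge1+3d/m$. If $q<2$, then $3d\ge3-q>2/q$, so $\sigma>1+1/q$ and $T$ is Lipschitz. For all $q$ it follows from~\eqref{V} that
\[ \|\Delta\omega\|_m^m\lesssim\tau^{2+m-q}\|V'\|_2^2 . \]
We take $l=m$ in~\eqref{back} and average over $\Sigma_{k+k_*}$:
\[
 \tau^{-m-3d}\|T_k\|_m^m\lesssim\int_{\T\times\Sigma_{k+k_*}}|V'|^2\dd\mu+\tau^{-m-3d}\bigl(\varpi_m(\tau)\varpi_\infty(\tau)\bigr)^m .
\]
The last term decays geometrically. Indeed, for $q\ge2$ we have $\bar\sigma+\alpha>1+3d/m$, and for $q<2$ we have $\varpi_2(\tau)\varpi_\infty(\tau)\lesssim\tau^2$. Summing over $k$ gives $T\in B^{1+3d/m}_{m,m}$. The H\"older estimate follows by embedding.
\end{proof}

\section{Analyticity}

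We write the equation as a fixed point problem and use its invariance under shifts of the parameter. In the next lemma $(F_0,F_1)$ is either $(H^\sigma,H^{\sigma'})$ with $\frac12<\sigma<\sigma'$, or $(C^{0,\alpha},C^1)$ with $0<\alpha<1$.

\begin{lemma}[Parameter trick]\label{trick}
Let $\cK$ be a $C^k$-map, $k\ge1$, from a neighbourhood of $T$ in $F_0$ to $F_1$. Suppose that $\cK(T)=T$ and $\cK(T^\tau)=T^\tau$ for small $\tau$. Then $\tau\mapsto T^\tau\in F_1$ is $C^k$ near $0$. If $\cK$ is analytic, so is this map.
\end{lemma}

\begin{proof}
The norm of $1-S_N:F_1\to F_0$ tends to zero. So for large $N$ the map $\Psi(u)=u-(1-S_N)\cK(u)$ is a local diffeomorphism of $F_0$ near $T$, as regular as $\cK$. Since $T\in F_1$, we have $T^\tau\to T$ in $F_0$. Now $\Psi(T^\tau)=S_NT^\tau$ is a shifted trigonometric polynomial, hence analytic in $\tau$. Finally $T^\tau=\cK(\Psi^{-1}(S_NT^\tau))$.
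\end{proof}

Evaluating at points, we see that $T$ is analytic in the analytic case, and that $T\in C^{k+1}$ if $F_1=C^1$. Below, $A^*,B^*,D^*$ are the $L^2$-adjoints of $A,B,D$.

\begin{proof}[Proof of Theorem~\ref{t2}\,(i)]
Here $3d=2s\in[1,2)$ and $T\in H^{1+s}$. Fix $\sigma\in(s+\frac14,2s)$. Then $\varpi_4(u;r)\lesssim r^{s+\eps}\|u\|_{H^\sigma}$ for some $\eps>0$.

For $q=2$ we have $|\omega|^2=|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2$ and
\begin{align*}
 X&=2G\bigl(|\xi|^2\zeta-(\xi\cdot\zeta)\xi\bigr)+|\omega|^2\partial_\zeta G,\\
 Y&=2G\bigl(|\zeta|^2\xi-(\xi\cdot\zeta)\zeta\bigr)+|\omega|^2\partial_\xi G .
\end{align*}
Replace all scalar products of $\xi$ and $\zeta$, including those in $G$ and $\nabla G$, by means of~\eqref{gram}. This expresses $L$, $X-2\zeta$ and $Y$ as analytic functions of $(e,\xi,\zeta)$, $e=(e_1,e_2,e_3)$, which vanish for $e=0$. They are holomorphic on the convex set where the three squared lengths in $G$, which are affine in $e$, have positive real part. On compact subsets they are therefore $O(|e|)$.

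For $u$ in a small complex neighbourhood of $T$ in $H^\sigma$, evaluate these functions at $(e(u),Au,Du)$. Here $e(u)$ is formed from $u$ as $e$ is from $T$, using the bilinear scalar product. Since $\|e(u)\|_2\lesssim r^{2s+2\eps}$ is $\nu$-integrable,
\[
 \mathcal R(u)=v_0-\Lambda(u)u-\int\bigl(D^*(X-2\zeta)(u)+A^*Y(u)\bigr)\dd\nu
\]
is a bounded holomorphic map into $L^2$, where $\Lambda(u)$ is given by~\eqref{Lam}.

Equation~\eqref{EL} says $2QT=\mathcal R(T)$ with $Q=\int D^*D\dd\nu$, and the same holds for $T^\tau$. The operator $Q$ is a Fourier multiplier. By~\eqref{hat} the symbol of $D$ has modulus $\gtrsim r|k|$ when $r|k|$ is small, so that of $Q$ is $\gtrsim|k|^{2s}$; compare~\cite[Proposition 4.1]{BR}. Lemma~\ref{trick} thus applies to
\[ \cK(u)=(1+2Q)^{-1}(u+\mathcal R(u)) \]
with $(F_0,F_1)=(H^\sigma,H^{2s})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}\,(ii)]
The assumption means $1\le sq\le\frac{q-2}2$, so $d<0$. By Theorem~\ref{t1}, $T\in H^1\subset B^{1/2}_{\infty,q-2}$. Therefore
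\begin{equation}\label{dini}
 \int\varpi_\infty(r)^{q-2}\dd\nu\lesssim\int_0^1\bigl(r^{-1/2}\varpi_\infty(r)\bigr)^{q-2}\frac{\mathrm dr}r<\infty .
\end{equation}
In particular $\cN(T)=\int(D^*X+A^*Y)\dd\nu$ converges uniformly, and~\eqref{EL} reads $\Lambda T=v_0-\cN(T)$. Since $\Lambda\ge c>0$,
\begin{equation}\label{fix}
 T=\pi(v_0-\cN(T)),\qquad\pi(v)=v/|v|,
\end{equation}
and $\|\Delta T\|_\infty\lesssim\|\Delta\cN(T)\|_\infty$.

For $r\le\rho$ we use $|\Delta X|+|\Delta Y|\lesssim\varpi_\infty(r)^{q-2}\|\Delta T\|_\infty$. For $r>\rho$ we use that $A^*,D^*:C^0\to C^1$ have norm $O(1/\ur)$, which is integrable there because $d<0$. This gives
\[
 \|\Delta T\|_\infty\le C\|\Delta T\|_\infty\int_{r\le\rho}\varpi_\infty(r)^{q-2}\dd\nu+C_\rho\tau .
\]
By~\eqref{dini} the first term is absorbed for small $\rho$. So $T$ is Lipschitz.

Choose $\alpha<1$ with $\alpha(q-1)>sq+1$, and let $k=\lceil q\rceil-2$. The function $\Phi$ is $C^k$ and homogeneous of degree $q-1$. So for $u$ near $T$ in $C^{0,\alpha}$, both $X(u)$ and $Y(u)$ have the form
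\[ r^{\alpha(q-1)}F(Au,r^{-\alpha}Du), \]
with $F$ bounded in $C^k$ uniformly in $(r,\theta)$. The linear maps $u\mapsto(Au,r^{-\alpha}Du)$ are uniformly bounded from $C^{0,\alpha}$ to $C^0$, and $\int r^{\alpha(q-1)}\ur^{-1}\dd\nu<\infty$. By dominated convergence, $\cN$ is a $C^k$-map from a neighbourhood of $T$ in $C^{0,\alpha}$ to $C^1$.

If $q$ is even, the same bounds hold on a complex neighbourhood, and $\cN$ is analytic. By~\eqref{fix}, Lemma~\ref{trick} applies to $\cK(u)=\pi(v_0-\cN(u))$.
\end{proof}

\section{Partial regularity}

In this section $d\le0$, so $q\ge3$. By Theorem~\ref{t1}, $T\in C^{0,\alpha}$ with $\alpha=s+\frac1q\le1-\frac1q$. Put $\delta=\frac1{4q}$, $\av f=A|f|+B|f|$ and $\mathrm d\mu_0=\mathrm dy\dd\theta\dd r/r$. Then
\begin{equation}\label{meas}
 r^{q-2}\dd\mu\le r^{-3d}\dd\mu_0,\qquad r^{\alpha(q-1)}\dd\mu\le r^{1/q}\dd\mu_0,\qquad r^{\alpha q}\dd\mu\le r\dd\mu_0 .
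\end{equation}
Define a symmetric non-negative matrix $\cA$ and an energy density $\cH$ by
\[
 \cA v\cdot w=qG\,\nabla\Phi(\omega)[\xi\wedge v]\cdot(\xi\wedge w),\qquad\cH=\cA D\kappa\cdot D\kappa .
\]
We have $|\cA|\lesssim|\omega|^{q-2}$ and $\omega'=\xi\wedge D\kappa+A\kappa\wedge\zeta$. Hence
\begin{equation}\label{HV}
 \cH\lesssim|V'|^2+r^{\alpha q}\av\kappa^2,\qquad|V'|^2\lesssim\cH+r^{\alpha q}\av\kappa^2 .
\end{equation}
In particular $\cH\in L^1(\mu)$ by~\eqref{H1}.

\begin{lemma}[Equation for the curvature]\label{lin}
We have $\Lambda\in H^1$. Let $\psi$ be smooth, or let $\psi=\eta(\kappa-c)$ with $\eta$ smooth and scalar and $c\in\R^n$. Then
\begin{multline*}
 \Bigl|\int_\T\Lambda\kappa\cdot\psi+\int\cA D\kappa\cdot D\psi\dd\mu\Bigr|\\
 \le\int_\T|\Lambda'|\,|T\cdot\psi|+C\int r^{1/q}\av\kappa\bigl(|A\psi|+|B\psi|\bigr)\dd\mu_0 .
\end{multline*}
\end{lemma}

\begin{proof}
By~\eqref{XY}, each of $L'$, $Y'$ and $X'-\cA D\kappa$ is $O(r^{\alpha(q-1)}\av\kappa)$. With~\eqref{meas} and~\eqref{Lam} this gives $\Lambda\in H^1$. It remains to show
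\[ \int_\T(\Lambda T)'\cdot\psi+\int(X'\cdot D\psi+Y'\cdot A\psi)\dd\mu=0 . \]
Let $\psi_\tau=\psi$ in the first case and $\psi_\tau=\eta(\Delta T/\tau-c)$ in the second. Testing~\eqref{EL} with a backward difference quotient of $\psi_\tau$ gives this identity with $\Delta/\tau$ in place of the derivative and $\psi_\tau$ in place of $\psi$. The first integral converges as $\tau\to0$, and the second integrand converges pointwise.

Let $k_\tau=1+\fint_0^\tau\av\kappa(y+t)\dd t$. Then $|\Delta Z|/\tau+|A\psi_\tau|+|D\psi_\tau|\lesssim k_\tau$ and $|\xi\wedge D\psi_\tau|\lesssim|\Delta\omega|/\tau+r^\alpha k_\tau$. By~\eqref{XY} and~\eqref{V}, the second integrand is thus dominated by a multiple of
\[ |\Delta V/\tau|^2+r^{\alpha(q-1)}k_\tau^2 . \]
This converges in $L^1(\mu)$ by~\eqref{H1}, so we may pass to the limit.
\end{proof}

We now regard functions on $\T$ as periodic functions on $\R$, and write $I_R(t)=(t-R,t+R)$ and $I_R=I_R(0)$. In the next lemma $(y,a,b)$ ranges over $\R\times(0,\infty)^2$.

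\begin{lemma}[Tails]\label{tail}
Suppose $\fint_{I_R}|g|^2\le(R/\rho)^{2\delta}$ for all $R\ge\rho$. Let $\psi$ be supported in $I_{N\rho}$, with $\int\psi=0$ and $\int|\psi|^2\le\rho$. Then for $R\ge\rho$
\[
 \int_{R<r\le2R}\av g\bigl(|A\psi|+|B\psi|\bigr)\dd\mu_0\le C_N\,\rho\,(\rho/R)^{1/2-\delta}.
\]
\end{lemma}

\begin{proof}
Writing $A\psi$ as a difference quotient of the compactly supported primitive of $\psi$, we get $\int|A\psi|^2\dd y\lesssim\rho\min(1,\rho/a)^2$. The same holds for $B$. So the integral of $(|A\psi|+|B\psi|)^2$ is $O(\rho^2/R)$.

This function vanishes unless one of $y-a$, $y$, $y+b$ lies in $I_{N\rho}$. By the Cauchy--Schwarz inequality and symmetry, it suffices to bound the integral of $A|g|^2$ over this set by $C\rho(R/\rho)^{2\delta}$. Note that $\mathrm d\mu_0\simeq R^{-2}\dd y\dd a\dd b$.

If $y-a$ or $y$ lies in $I_{N\rho}$, fix $(a,b)$. The integral in $y$ is $O(\rho\max(1,a/\rho)^{2\delta})$. If $y+b\in I_{N\rho}$, fix this point and $a$. The integral in $b$ is $O(R(R/\rho)^{2\delta})$. Both cases give the required bound.
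\end{proof}

Let $\kappa_R$ be the mean of $\kappa$ over $I_R(t)$, and define the excess by
\[
 \cX(t,R)^2=\fint_{I_R(t)}|\kappa-\kappa_R|^2+\frac1R\int_{y\in I_R(t),\ r\le R}\cH\dd\mu .
\]

\begin{proposition}[Decay of the excess]\label{decay}
For every $M$ there is $\eps_0>0$ with the following property. If $\rho^\delta\le\eps\le\eps_0$ and
\[
 \fint_{I_R(t)}|\kappa|^2\le M^2,\qquad\cX(t,R)\le\eps(R/\rho)^\delta\qquad\text{for }R=\rho,2\rho,4\rho,\dots,
\]
then $\cX(t,\rho/2)\le2^{-\delta}\eps$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples $(t,\rho,\eps)$ with $\eps\to0$. We omit the index, shift each $t$ to $0$, and let $o(\cdot)$ refer to this sequence. Constants may depend on $M$ and on the fixed test profiles chosen below.

Put $f=(\kappa-\kappa_\rho)/\eps$. For $R\ge\rho$ we have $\fint_{I_R}|f|^2\lesssim(R/\rho)^{2\delta}$ and $\operatorname{osc}_{I_R}T\lesssim R$. Along a subsequence, $f(\rho\,\cdot)$ converges weakly in $L^2_{\rm loc}(\R)$ to some $f_*$, and $T(0),\Lambda(0),\kappa_\rho$ converge to $T_*,\Lambda_*,\kappa_*$. Since $T\cdot\kappa=0$ and $\rho=o(\eps)$, we have $f_*\perp T_*$.

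We use two kinds of test functions.
\begin{itemize}
\item[(I)] $\psi$ is the projection of $\psi_*(\cdot/\rho)$ onto $T(0)^\perp$, where $\psi_*\in C_c^\infty(\R,\R^n)$ has mean zero. In this case we set $\eta=0$.
\item[(II)] $\psi=\eta(\kappa-c)/\eps$ with $c=\int\eta\kappa/\int\eta$. Here $\eta=\eta_*(\cdot/\rho)$, where $\eta_*\in C_c^\infty(I_1,[0,1])$ equals $1$ on $I_{1/2}$.
\end{itemize}
In both cases $\psi$ is supported in some $I_{N\rho}$, and $\int\psi=0$, $\int|\psi|^2\lesssim\rho$, $|T\cdot\psi|\lesssim\rho/\eps$.

\emph{Step 1: the error terms.} In Lemma~\ref{lin} the term with $\Lambda'$ is $O(\rho^{3/2}/\eps)$. The last term is $O(\rho^{1+1/q})$. This follows from the Cauchy--Schwarz inequality for $r\le\rho$, and from Lemma~\ref{tail} for $r>\rho$, since $\frac1q<\frac12-\delta$. Also
\[ \int\Lambda\psi=\int(\Lambda-\Lambda(0))\psi=O(\rho^{3/2}). \]
Dividing by $\eps\ge\rho^\delta$, we get
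\begin{equation}\label{blow}
 \int\Lambda f\cdot\psi+\int\cA Df\cdot D\psi\dd\mu=o(\rho).
\end{equation}

\emph{Step 2: large and small triangles.} Fix $\varsigma\in(0,1)$. Where $r>\rho/\varsigma$ and $D\psi\ne0$, we have $|\omega|\lesssim r$. By~\eqref{meas} and Lemma~\ref{tail}, this region contributes $O(\rho\varsigma^{1/2-\delta})$ to~\eqref{blow}.

For $r\le\rho$ let $\bar\omega(a,b)$ be the supremum of $|\omega|$ over $y\in I_{(N+1)\rho}$. By~\eqref{hat} the mean of $|\omega|$ over this interval is $O(r)$. So
\[ \bar\omega^q=\sup|V|^2\lesssim r^q+\rho\int_{I_{(N+1)\rho}}|V'|^2\dd y . \]
With~\eqref{HV}, \eqref{meas} and the hypotheses, we obtain $\int_{r\le\rho}\bar\omega^q\dd\nu\lesssim\rho^2$. As $\int_{r\le\varsigma\rho}r^q\dd\nu\lesssim(\varsigma\rho)^2$, H\"older's inequality gives
\[ \int_{r\le\varsigma\rho}\bar\omega^{q-2}r^2\dd\nu\lesssim\rho^2\varsigma^{4/q}. \]
The commutator $\Gamma=D\psi-\eta(y)Df$ is supported in $I_{(N+1)\rho}$ and satisfies $\int|\Gamma|^2\dd y\lesssim r^2/\rho$. Hence
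\[ \int_{r\le\varsigma\rho}\cA\Gamma\cdot\Gamma\dd\mu\lesssim\rho\varsigma^{4/q}. \]
The integral of $\cA Df\cdot Df=\cH/\eps^2$ over the same region is $O(\rho)$ by hypothesis. Applying the Cauchy--Schwarz inequality for $\cA$, we turn~\eqref{blow} into
\begin{multline}\label{blow2}
 \int\Lambda f\cdot\psi+\frac1{\eps^2}\int_{r\le\varsigma\rho}\eta\,\cH\dd\mu+\int_{\varsigma\rho<r\le\rho/\varsigma}\cA Df\cdot D\psi\dd\mu\\
 =O(\rho\varsigma^{1/q})+o(\rho).
\end{multline}

\emph{Step 3: the limit is zero.} Rescale $(y,a,b)$ by $\rho$, and consider bounded $y$ and $\varsigma<r\le1/\varsigma$. There $Df\to Df_*$ in $L^2(\mu_0)$. Indeed, for fixed $(a,b)$ the convergence is pointwise and bounded in $y$, and the $L^2$-norms in $y$ are bounded uniformly in $(a,b)$.

In the original variables $\xi\to T_*$, and $\zeta/r\to\kappa_*/2$ by~\eqref{hat}. So $r^{2-q}\cA$ converges pointwise and boundedly to a constant symmetric matrix $\cA_*\ge0$ with $\cA_*T_*=0$. If $d=0$, then $r^{q-2}\dd\mu=\mathrm d\mu_0$. If $d<0$, the last integral in~\eqref{blow2} is $o(\rho)$ by~\eqref{meas}, and we set $\cA_*=0$ instead. Using type (I) and then letting $\varsigma\to0$, we find
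\[
 \Lambda_*\int f_*\cdot\psi_*+\lim_{\varsigma\to0}\int_{\varsigma<r\le1/\varsigma}\cA_*Df_*\cdot D\psi_*\dd\mu_0=0 .
\]
By scaling, the symbol of $\int_0^\infty\!\int_0^1D^*D\dd\theta\dd r/r$ is a constant $c_0$. It is finite because the symbol of $D$ at frequency one is $O(\min(r,1,1/\ur))$. (This identity is familiar from Melnikov and Verdera~\cite{MV}.) For $f_*\in L^2(\R)$, Plancherel's theorem shows that the limit above equals $c_0\int\cA_*f_*\cdot\psi_*$. In general we cut $f_*$ off outside $I_R$. The remainder contributes only for $r\gtrsim R$, and its contribution tends to zero by Lemma~\ref{tail}.

Therefore $(\Lambda_*+c_0\cA_*)f_*$ is constant. The matrix is invertible since $\Lambda_*>0$, and $\int_{I_1}f_*=0$. So $f_*=0$.

\emph{Step 4: the excess is $o(\eps)$.} Use type (II). By Step 3 we have $(c-\kappa_\rho)/\eps\to0$, and the last integral in~\eqref{blow2} is $o(\rho)$. So is the integral of $\cH/\eps^2$ over $y\in I_\rho$, $\varsigma\rho<r\le\rho$. Hence
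\[
 \int\Lambda\eta|f|^2+\frac1{\eps^2}\int_{r\le\rho}\eta\,\cH\dd\mu\le C\rho\varsigma^{1/q}+o(\rho).
\]
As $\varsigma$ is arbitrary, $\cX(0,\rho/2)=o(\eps)$, a contradiction.
\end{proof}

\begin{proposition}[Local bootstrap]\label{boot}
Let $q$ be even and $O\subset\T$ open. There is $\delta'=\delta'(p,q)>0$ such that $T\in\cC^\sigma_{\rm loc}(O)$ with $\sigma\ge1+\delta$ implies $T\in\cC^{\sigma+\delta'}_{\rm loc}(O)$.
\end{proposition}

\begin{proof}
Take $\delta'=\delta/2$ if $d=0$, and $\delta'=\min(\delta,|d|)/2$ otherwise. The operators $A^*,B^*:\cC^\sigma\to\cC^{\sigma+\delta'}$ have norm $O(\ur^{-\delta'})$.

Fix a small interval $I\Subset O$ and let $h\in C^\infty_c(I)$. Let $\chi$ be a smooth symmetric cut-off on $\T^3$, invariant under simultaneous shifts, equal to $1$ near the diagonal and supported where $r$ is small. We split the variation of $K$ according to $1=\chi+(1-\chi)$.

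\emph{Distant triples.} Cut $1-\chi$ into smooth pieces supported in small boxes. In each box one parameter is separated from the other two, and these are either separated as well or lie in one short interval. Since $q$ is even and $d\le0$, the integrand $K$ is smooth in a separated point, with bounds uniform in the other two. Varying that point contributes $\int F(t,\gamma(t))\cdot h\dd t$ with $F$ smooth.

For a close pair $y-a$, $y$, integrating out the third point leaves
\[ \iint a^{-d}F(y,a,\gamma(y),AT)\dd y\dd a \]
with $F$ smooth. Its variation is $\iint a^{-d}(F'\cdot h+F''\cdot Ah')\dd y\dd a$, with coefficients $F',F''$ that are bounded in $\cC^\sigma$ for $y$ near $I$. Altogether the distant triples contribute $\int\cN_1\cdot h'$ with $\cN_1\in\cC^{\sigma+\delta'}$.

\emph{Close triples.} These contribute $\int\cN_0\cdot h'$, where
\[ \cN_0=\int\chi\,(D^*X+A^*Y)\dd\nu . \]
On $I$ this depends only on the values of $T$ near $I$. In computing it we may therefore assume that $T\in\cC^\sigma(\T)$ is uniformly close to a unit vector.

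Let $U=\zeta/r$. It is bounded in $\cC^{\sigma-1}$ and $O(1/r)$ in $\cC^\sigma$. We have $X=r^{q-1}F(\xi,U)$ and $Y=r^q\tilde F(\xi,U)$, with $F,\tilde F$ smooth uniformly in $(r,\theta)$. By~\eqref{tame},
\[ \|X\|_{\cC^\sigma}\lesssim r^{q-2},\qquad\|Y\|_{\cC^\sigma}\lesssim r^{q-1}. \]
So the $Y$-part of $\cN_0$ lies in $\cC^{\sigma+\delta'}$. If $d<0$, so does the $X$-part.

Let $d=0$. Then $P_k$ of the $X$-part is $\int\chi\,r\,D^*\tilde P_kP_kF(\xi,U)\dd\theta\dd r/r$, where $\tilde P_k$ is a slightly wider projection with $\tilde P_kP_k=P_k$. By~\eqref{bony},
\[ P_kF(\xi,U)=r^{-1}\partial_UF\;DT_k+O(2^{-k(\sigma-1+\delta)}). \]
Put $n_k=\min(2^kr,1,(2^k\ur)^{-1})$. The kernel of $D^*\tilde P_k$ has $L^1$-norm $O(n_k)$, and its norm with weight $(r+|t|)^\delta$ is $O(n_k(r+2^{-k})^\delta)$. Also $\|DT_k\|_\infty\lesssim n_k2^{-k\sigma}$, and
\[
 \int r\,n_k\dd\theta\,\frac{\mathrm dr}r\lesssim k^22^{-k},\qquad\int_0^1n_k^2\dd\theta\lesssim\min\bigl(2^kr,(2^kr)^{-1}\bigr).
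\]
At the point $y$ we have $\partial_UF=\cA_0(t)+O((r+|y-t|)^\delta)$, where $\cA_0(t)$ is the value of $\partial_UF$ at $r=0$, $\xi=T(t)$, $U=\kappa(t)/2$. This matrix is symmetric, non-negative and annihilates $T(t)$. Freezing the coefficient and using the constant $c_0$ from Step 3 above, we obtain
\[ P_k\cN_0=c_0\cA_0T_k+O(2^{-k(\sigma+\delta')}). \]
For $d<0$ this holds with $\cA_0=0$. In particular $\cN_0\in\cC^\sigma$.

On $I$ we have $\Lambda T=-\cN_0-\cN_1$, after adding a constant to $\cN_1$. So $T=\pi(-\cN_0-\cN_1)$ there. We apply~\eqref{bony} once more and use $\nabla\pi(\Lambda T)=\Lambda^{-1}(1-T\otimes T)$. On compact subsets of $I$ this gives
\[ (\Lambda+c_0\cA_0)T_k=O(2^{-k(\sigma+\delta')}). \]
Since $\Lambda\ge c$ and $\cA_0\ge0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Apply Lebesgue's differentiation theorem to $\kappa\in L^2$ and to the functions $\int_{r\le1/j}\cH\dd\nu\in L^1(\T)$, which decrease to zero almost everywhere. For almost every $t_0$ we find that $\cX(t_0,R)$ is bounded and tends to zero with $R$, and that
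\[ M_0^2=2\sup_R\fint_{I_R(t_0)}|\kappa|^2<\infty . \]
Fix such a point, put $M=M_0+1$, and take $\eps\le\eps_0(M)$ small.

For $|t-t_0|\le\rho\le R$ we have $\cX(t,R)\lesssim\cX(t_0,2R)$ and $\fint_{I_R(t)}|\kappa|^2\le M_0^2$. So for small $\rho$ the hypotheses of Proposition~\ref{decay} hold at every $t\in I_\rho(t_0)$. By induction they hold for all pairs $(2^{-i}\rho,2^{-i\delta}\eps)$. The bound $M$ persists because the means $\kappa_{2^{-i}\rho}$ move by at most $C\eps$ in total.

Thus $\cX(t,R)\lesssim R^\delta$ uniformly for $t\in I_\rho(t_0)$. By Campanato's criterion, $\kappa$ is $C^{0,\delta}$ near $t_0$. Let $O$ be the union of these neighbourhoods. For even $q$, iterating Proposition~\ref{boot} gives $\gamma\in C^\infty(O)$.
\end{proof}

\appendix
\section{Dyadic decomposition}\label{app}

The following facts can be found in~\cite[Chapter 2]{BCD}; the periodic versions have the same proofs. Let $1=\sum_{k\ge0}P_k$ be a smooth decomposition in which $P_k$, $k\ge1$, localizes to frequencies of size $2^k$. Put $S_k=\sum_{j\le k}P_j$. These operators are uniformly bounded on every $L^l$. For $f$ in the range of $P_k$, $k\ge1$, Bernstein's inequalities state that
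\[ \|f'\|_l\simeq2^k\|f\|_l,\qquad\|f\|_{\tilde l}\lesssim2^{k(1/l-1/\tilde l)}\|f\|_l\quad(\tilde l\ge l). \]

The space $B^\sigma_{l,l'}$ is defined by $(2^{k\sigma}\|P_kf\|_l)_k\in\ell^{l'}$. For $0<\sigma<1$ this is equivalent to $f\in L^l$ and $r^{-\sigma}\varpi_l(f;r)\in L^{l'}((0,1),\mathrm dr/r)$. We put $H^\sigma=B^\sigma_{2,2}$ and $\cC^\sigma=B^\sigma_{\infty,\infty}$. For non-integer $\sigma>0$ we have $W^{\sigma,l}=B^\sigma_{l,l}$, and $\cC^\sigma$ is the H\"older space.

Let $F$ be smooth and $\sigma>0$. Then
\begin{equation}\label{tame}
 \|F(u)\|_{\cC^\sigma}\le C(F,\|u\|_\infty)\,(1+\|u\|_{\cC^\sigma}).
\end{equation}
For $0<\delta<1$ and $\sigma\ge\delta$, Bony's paralinearization theorem and the commutator estimate for paraproducts give
\begin{equation}\label{bony}
 \|P_kF(u)-\nabla F(u)P_ku\|_\infty\le C(F,\|u\|_{\cC^\sigma})\,2^{-k(\sigma+\delta)}.
\end{equation}

\begin{lemma}\label{rev}
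There is $k_*\in\mathbb N$ such that for $k\ge1$, $\tau=2^{-k-k_*}$, $(a,b)\in\Sigma_{k+k_*}$ and $l\ge1$,
\[ \|P_kf\|_l\lesssim\|Df\|_l,\qquad\|P_kf\|_l\lesssim\|\Delta Df\|_l . \]
\end{lemma}

\begin{proof}
Let $g$ be in the range of $P_k$. By~\eqref{hat} and Bernstein's inequality,
\[ \|Dg-\tfrac r2g'\|_l+\|\Delta g-\tau g'\|_l\lesssim\tau^2\|g''\|_l\lesssim2^{-k_*}\tau\|g'\|_l . \]
For large $k_*$ this shows that $\|Dg\|_l\simeq\|\Delta g\|_l\simeq\|g\|_l$. The claim follows because $P_k$ is bounded and commutes with $D$ and $\Delta$.
\end{proof}

\end{document}
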